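# Sharp equidistribution by fans, and the necessity of prime powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Miller, Rose-Levine and Simon proved that if $r$ is a prime power and $n\ge (r-1)(d+m+1)+1$, then every $m$-colored affinely spanning set of $n$ points in $\mathbb R^{n-d-1}$ can be equidistributed by a conical $r$-fan. We determine the exact threshold for prime powers $r$ when $d\ge r-2$, and for primes $r$ without restriction. We give a bound for every $r$, and prove that the prime power hypothesis cannot be removed from their theorem. The same construction shows that for every $r$ that is not a prime power, the generalized van Kampen–Flores theorem fails already for affine maps. For complex regular fans we lower their bound from $(r-1)(2d+m+1)+1$ to $2d+(r-1)m+1$, for every $r$.

## 1. Introduction

Fix $r\ge3$. Let $W_r=W=\{v\in\mathbb R^r:\sum v_j=0\}$, let $\Pi:\mathbb R^r\to W$ be the orthogonal projection, and put $w_j=\Pi e_j$. A *conical $r$-fan* in $\mathbb R^D$ is the union of the half-flats $\pi^{-1}(\mathbb R_{\ge0}w_j)$, where $\pi:\mathbb R^D\to W$ is an affine surjection. Its *center* is $\pi^{-1}(0)$. These are the fans of [HMRS], oriented as in the proof of their Lemma 3.1, so that the defining affine functions sum to zero. Section 7 discusses other orientations.

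An *$m$-coloring* of a finite set $X$ is a partition into nonempty classes $X_1,\dots,X_m$. A fan *equidistributes* it if the fan contains $X$ and each open half-flat contains at most $|X_k|/r$ points of each $X_k$.

For $d,m\ge1$ and $n\ge\max(m,d+2)$, consider the statement

> $E_r(n,d,m)$: every $m$-coloring of every affinely spanning set of $n$ points in $\mathbb R^{n-d-1}$ can be equidistributed by a conical $r$-fan.

Let $N_r(d,m)$ be the least $N$ such that $E_r(n,d,m)$ holds for all $n\ge N$.

### Previous results

The best results I know of are those of Huang, Miller, Rose-Levine and Simon [HMRS, Theorem 1.1, Corollary 1.2, Theorem 1.3]. They assume that $r$ is a prime power.

* $N_r(d,m)\le (r-1)(d+m+1)+1$.
* Let $n(r,m,D)$ be the largest $n$ such that every $m$-colored affinely spanning $n$-set in $\mathbb R^D$ can be equidistributed. For $m\ge2$ and large $D$, it is one of five consecutive integers.
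* For complex regular fans, defined below, $n\ge(r-1)(2d+m+1)+1$ suffices.

When $r$ is not a prime power, the topological Tverberg theorem is false [MW, BFZ2, AKS]. Those counterexamples are nonlinear maps, whereas fans are Gale dual to linear maps. Several linear statements do hold for every $r$: Tverberg's theorem, its extension to polytopes [AK], and the van Kampen–Flores conclusion for sufficiently many points [BFS]. So the known counterexamples do not decide whether the fan theorem needs prime powers.

### New results

**Theorem 1.** Let $r\ge3$ and $d,m\ge1$, and let $q$ be the least prime power with $q\ge r$. Then
$$(r-1)(d+m)+\min\{d+1,\,r-1\}\ \le\ N_r(d,m)\ \le\ (q-1)(d+m)+r-1,$$
and $E_r(n,d,m)$ fails for every $n$ below the lower bound. In particular, if $r$ is a prime power and $d\ge r-2$, then
$$E_r(n,d,m)\text{ holds}\iff n\ge(r-1)(d+m+1).$$
If $r$ is prime, the lower bound equals $N_r(d,m)$ for all $d$ and $m$.

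For prime powers the upper bound gains one point on [HMRS], and the lower bound shows that nothing more can be gained when $d\ge r-2$.

**Corollary.** If $r\ge3$ is a prime power, $m\ge1$ and $D\ge(r-1)(m+r-2)$, then
$$n(r,m,D)=\left\lfloor \frac{(r-1)(D-m)}{r-2}\right\rfloor .$$

Indeed, for $n=D+d+1$ the inequality $n\ge(r-1)(d+m+1)$ reads $(r-2)n\le(r-1)(D-m)$. The hypothesis on $D$ says that it holds at $d=r-2$.

The next theorem is the main new phenomenon.

**Theorem 2.** Suppose that $r$ is not a prime power.

(a) There is $d_0=d_0(r)$ such that $N_r(d,m)\ge(r-1)(d+m+1)+m$ whenever $m\ge1$ and $d\ge md_0$.

(b) If $m\ge3$, or if $m=2$ and $r$ is not twice a prime power, then $N_r(d,m)-(r-1)d\to\infty$ as $d\to\infty$.

Thus, for each $m\ge1$, the bound $N_r(d,m)\le(r-1)(d+m+1)$ holds for all $d$ **if and only if** $r$ is a prime power. For each $m\ge2$ the same is true of the bound of [HMRS]. For $m\ge3$, no additive term depending only on $r$ and $m$ repairs it.

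The generalized van Kampen–Flores theorem [Sa, Vo1] says that if $r$ is a prime power, then for every continuous map $\Delta_{(r-1)(d+2)}\to\mathbb R^d$ there are $r$ disjoint faces of dimension at most $\lceil(1-1/r)d\rceil$ whose images meet. Our construction gives affine counterexamples for all other $r$.

**Theorem 3.** Suppose that $r$ is not a prime power. There is $\delta>0$ such that for all large $d$, some set of $(r-1)(d+2)+1$ points in $\mathbb R^d$ has the following property. Among any $r$ pairwise disjoint subsets whose convex hulls have a common point, one has more than $(1-1/r+\delta)d$ elements.

Finally, let $\omega=e^{2\pi i/r}$. A *complex regular $r$-fan* is the union of the sets $\pi^{-1}(\mathbb R_{\ge0}\omega^j)$, where $\pi:\mathbb C^D\to\mathbb C$ is a nonconstant complex affine function. For these fans prime powers are not needed.

**Theorem 4.** Let $r\ge2$ and $d,m\ge1$ be arbitrary, and let $n\ge 2d+(r-1)m+1$. Then every $m$-coloring of a complex affinely spanning set of $n$ points in $\mathbb C^{n-d-1}$ can be equidistributed by a complex regular $r$-fan. The bound is best possible whenever $r$ divides $2d$.

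## 2. Gale duality

We use a variant of the correspondence in [HMRS].

Let $X=\{p_1,\dots,p_n\}$ affinely span $\mathbb R^D$, where $D=n-d-1$. The vectors $(\varphi(p_i))_i$, for $\varphi$ affine, form a subspace of codimension $d$ in $\mathbb R^n$. Write it as $\ker B$ for a $d\times n$ matrix $B$. The columns of $B$ are the *Gale vectors* of $X$. They sum to zero. We regard the color classes as subsets of $[n]$.

A *coincidence* of a matrix $B$, or of its list of columns, is a tuple $u=(u_1,\dots,u_r)$ of vectors in $\mathbb R^n_{\ge0}$ with pairwise disjoint supports and
$$Bu_1=\dots=Bu_r .$$
We say that $u_j$ *uses* the columns in its support. The coincidence is *fair* if $|\operatorname{supp}u_j\cap X_k|\le |X_k|/r$ for all $j,k$. A fair coincidence uses nothing from a class with fewer than $r$ elements.

**Lemma 5.** The coloring can be equidistributed by a conical $r$-fan if and only if $B$ has a fair coincidence in which at least $r-1$ of the $u_j$ are nonzero.

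*Proof.* Given an equidistributing fan, write
$$\pi(p_i)=\sum_j u_j(i)\,w_j\tag{1}$$
with nonnegative, disjointly supported $u_j$. The $j$-th coordinate of $\pi$ has value vector $u_j-\frac1r\sum_l u_l$, which lies in $\ker B$. So $u$ is a fair coincidence. Since $\pi(X)$ affinely spans $W$, it meets at least $r-1$ of the open rays.

Conversely, a fair coincidence defines an affine map $\pi$ by (1), and only surjectivity needs checking. If all $u_j$ are nonzero, then $\pi(X)$ contains a positive multiple of each $w_j$. If exactly $r-1$ are nonzero, they use at most $(r-1)n/r<n$ indices, so $\pi(X)$ contains $0$ and $r-1$ linearly independent vectors. In both cases $\pi(X)$ affinely spans $W$. ∎

**Lemma 6.** Suppose that $b_1,\dots,b_n\in\mathbb R^d$ sum to zero and still span $\mathbb R^d$ after any two are deleted. Then they are the Gale vectors of $n$ distinct affinely spanning points in $\mathbb R^{n-d-1}$.

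*Proof.* Choose a basis $\mathbf 1,\varphi_1,\dots,\varphi_D$ of $\ker B$ and put $p_i=(\varphi_1(i),\dots,\varphi_D(i))$. These points span affinely and have the given Gale vectors. If $p_i=p_{i'}$ with $i\ne i'$, then $e_i-e_{i'}$ lies in the row space of $B$. The other $n-2$ columns then lie in a linear hyperplane, a contradiction. ∎

## 3. Proof of Theorem 1

### The upper bound

We combine the constraint method [BFZ1] with the following consequence of Volovikov's index theory [Vo2].

**Lemma 7.** Let $\Gamma=(\mathbb Z/p)^a$ with $p$ prime, and let $K,L$ be finite $\Gamma$-complexes. Suppose that $K$ is $k$-connected with $k\ge0$, that $\dim L\le k$, and that $L^\Gamma=\emptyset$. Then there is no equivariant map $K\to L$.

*Proof.* Suppose there is one. We may assume that $L$ is connected. Compare the spectral sequences of the two Borel fibrations over $\mathbb F_p$. By the localization theorem, $H^*(B\Gamma)\to H^*_\Gamma(L)$ is not injective. Since $\dim L\le k$, some nonzero class of $H^*(B\Gamma)$ is already zero on the page $E_{k+2}$ for $L$. By naturality it is zero on that page for $K$. But $K$ is $k$-connected, so no differential $d_i$ with $i\le k+1$ hits its bottom row. ∎

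Let $n\ge(q-1)(d+m)+r-1$, and let $\Gamma$ be elementary abelian of order $q$. Let $K$ be the space of tuples $(u_j)_{j\in\Gamma}$ of disjointly supported vectors in $\mathbb R_{\ge0}^n$ with $\sum_j\|u_j\|_1=1$. This is the $n$-fold join of $\Gamma$, so it is $(n-2)$-connected.

Put $c_k=\lfloor |X_k|/r\rfloor$. For $v\in\mathbb R^n_{\ge0}$, let $\rho_k(v)$ be the $(c_k+1)$-st largest coordinate of $v$ on $X_k$. Subtracting the mean from the $q$ vectors
$$(Bu_j,\rho_1(u_j),\dots,\rho_m(u_j))$$
gives a continuous equivariant map $F:K\to W_q^{\oplus(d+m)}$.

Suppose $F(u)=0$. Then all $Bu_j$ agree. Since $q(c_k+1)>|X_k|$, some $\rho_k(u_j)$ vanishes, and hence all do. So any $r$ of the $u_j$ form a fair coincidence. By Lemma 5, it suffices to find a zero of $F$ with at least $r-1$ nonzero entries $u_j$.

Suppose there is none. Let $\theta(u)$ be the $(r-1)$-st largest of the numbers $\|u_j\|_1$, and put
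$$g_j(u)=\max\{0,\|u_j\|_1-\theta(u)\}.$$
The vector $g(u)$ has at most $r-2$ nonzero coordinates. At a zero of $F$ we have $\theta=0$, so $g\ne0$. Normalizing $(F,g)$ therefore gives an equivariant map
$$K\longrightarrow S\big(W_q^{\oplus(d+m)}\big)*\Delta_{q-1}^{(r-3)},$$
where the second factor is the $(r-3)$-skeleton of the simplex on $\Gamma$. The target has no fixed point. Its dimension is $(q-1)(d+m)+r-3\le n-2$. This contradicts Lemma 7.

### The lower bound

Let $n\le(r-1)(d+m)+\min\{d,r-2\}$.

*Case 1: $n\ge2d+m$.* Choose integers with total sum $n$ in the ranges
$$1\le a_0\le r-1,\qquad 2\le a_1,\dots,a_d\le r-1,$$
$$0\le z\le\min\{d,r-2\},\qquad 1\le n_2,\dots,n_m\le r-1.$$
Let $v_0,\dots,v_d$ span $\mathbb R^d$ and sum to zero. Class 1 consists of $a_i$ copies of $v_i/a_i$ for each $i$, together with $z$ zero vectors. Class $k\ge2$ consists of $n_k$ zero vectors. Deleting two vectors removes at most one of the $d+1$ directions, so Lemma 6 applies.

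Let $u$ be a fair coincidence with common image $y$. It uses only class 1, which has fewer than $r(d+1)$ elements. So each $u_j$ uses at most $d$ vectors, and gives a representation
$$y=\sum_i t_{j,i}v_i\quad\text{with}\quad \min_i t_{j,i}=0.$$
Such a representation is unique, so $t_{j,i}$ does not depend on $j$. Since $a_i<r$, it is zero. Thus $u$ uses only the $z\le r-2$ zero vectors of class 1. By Lemma 5 there is no equidistributing fan.

*Case 2: $n<2d+m$.* Take $n$ points in $\mathbb R^D$ with algebraically independent coordinates, and let $m-1$ of the classes be singletons. An equidistributing fan has $z\ge m-1$ points in its center. After scaling, its map $\pi$ has $(D+1)(r-1)-1$ parameters. Over the field they generate, each point lies on a flat of codimension $r-2$, and each central point on a flat of codimension $r-1$. Comparing transcendence degrees gives
$$(r-2)n+z\le(D+1)(r-1)-1 .$$
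Since $D+1=n-d$, this says $n\ge(r-1)d+z+1\ge2d+m$, a contradiction.

### Prime $r$

The two bounds agree when $d\ge r-2$. So let $d\le r-2$, where the lower bound equals $rd+(r-1)m+1$. If $n$ is at least this number, then
$$r\sum_k c_k\ge n-(r-1)m>rd.$$
We can therefore choose $d+1$ disjoint monochromatic $r$-sets of Gale vectors.

Soberón [So] proved the Bárány–Larman conjecture for prime $r$. It states that any $d+1$ lists of $r$ points in $\mathbb R^d$ can be split into $r$ transversals whose convex hulls have a common point. The corresponding convex coefficients form a coincidence with every $u_j\neq0$. It is fair, because at most $c_k$ of the chosen $r$-sets have color $k$. Lemma 5 completes the proof. ∎

## 4. Realizing equivariant maps by linear functionals

For $s\ge r$, let $P_s$ be the space of tuples $x=(x_1,\dots,x_r)$ of probability vectors in $\mathbb R^s$ with pairwise disjoint supports. This deleted product is a finite free $\mathfrak S_r$-complex of dimension $s-r$. Its open cells are indexed by the tuples of supports.

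For $\ell\in\mathbb R^s$, say that *$j$ wins $\ell$ at $x$* if
$$\langle\ell,x_j\rangle<\langle\ell,x_i\rangle\quad\text{for all }i\ne j.$$
The key result is that winning frequencies can imitate any equivariant map.

**Proposition 8.** Let $F:P_s\to W$ be continuous and $\mathfrak S_r$-equivariant, and let $\varepsilon>0$. There are $\eta>0$ and a sequence $\ell_1,\ell_2,\ldots\in\mathbb R^s$, with no $s+1$ terms on an affine hyperplane, such that for all sufficiently large $G$,
$$\left|\frac{\#\{g\le G: j\text{ wins }\ell_g\text{ at }x\}}{G}-\frac1r-\eta F_j(x)\right|\le\eta\varepsilon$$
for all $x\in P_s$ and all $j\in[r]$.

Put $V_\ell(x)=e_j$ if $j$ wins $\ell$ at $x$, and $V_\ell(x)=0$ if there is no winner. Let $\gamma$ be the law of a vector of $s$ independent standard Cauchy variables. It has the same null sets as Lebesgue measure. For a bounded Borel function $h$ on $\mathbb R^s$, define
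$$Th(x)=\int h(\ell)\,\Pi V_\ell(x)\,d\gamma(\ell).$$
For fixed $x$, ties occur only on a null set of $\ell$. By dominated convergence, $Th$ lies in the Banach space $\mathcal C$ of continuous equivariant maps $P_s\to W$, with the supremum norm.

**Lemma 9.** The range of $T$ is dense in $\mathcal C$.

We argue by duality, as in Cybenko's approximation theorem [Cy], and finish with the Cramér–Wold argument. The main step is an alternating sum over widely separated scales.

*Proof.* **Step 1: an annihilating measure.** Suppose that a nonzero continuous functional on $\mathcal C$ vanishes on the range of $T$. Precompose it with $\Pi$ and with averaging over $\mathfrak S_r$. By the Riesz theorem we obtain a nonzero invariant functional
$$\Lambda(f)=\sum_j\int f_j\,d\lambda_j$$
on $C(P_s,\mathbb R^r)$. The finite signed measures $\lambda_j$ satisfy $\sum_j\lambda_j=0$ and $\sigma_*\lambda_j=\lambda_{\sigma(j)}$ for $\sigma\in\mathfrak S_r$. The same formula defines $\Lambda$ on bounded Borel maps.

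By Fubini, $\int h(\ell)\Lambda(V_\ell)\,d\gamma(\ell)=0$ for all $h$. Hence
$$\Lambda(V_\ell)=0\quad\text{for almost every }\ell.\tag{2}$$
Put $\nu=\lambda_1-\lambda_2$. Then $\nu\neq0$, since otherwise symmetry would make all $\lambda_j$ equal, hence zero. Also $(12)_*\nu=-\nu$.

**Step 2: a minimal cell.** Among the open cells $(I_1,\dots,I_r)$ of positive $|\nu|$-measure, choose one that minimizes
$$(|I_1\cup I_2|,|I_3|,\dots,|I_{r-1}|)$$
lexicographically. Partition $[s]$ into $A_2=I_1\cup I_2$, the sets $A_k=I_k$ for $3\le k<r$, and the remainder $A_r$. The *level* of a probability vector is the largest $k$ such that its support meets $A_k$.

Let $R\subset P_s$ be the set where $x_1,x_2$ have level 2 and $x_k$ has level $k$ for all $k\ge3$. It is a union of open cells.

Consider a cell $(J_1,\dots,J_r)$ of $R$ with positive $|\nu|$-measure. We have $J_1\cup J_2\subseteq A_2$, and minimality forces equality. Disjointness and minimality then give successively $J_k=A_k$ for $3\le k<r$. Finally $J_r\subseteq A_r$.

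Fix $a\in I_2$. Let $Q$ be the set of $x\in P_s$ with
$$\operatorname{supp}x_1\cup\operatorname{supp}x_2=A_2,\qquad x_2(a)>0,\qquad \operatorname{supp}x_k\subseteq A_k\ \ (k\ge3).$$
Then $|\nu|(Q)>0$, and
$$R=Q\sqcup(12)Q\quad\text{up to a $|\nu|$-null set.}\tag{3}$$

**Step 3: an alternating sum.** Write $\ell=\ell^2+\dots+\ell^r$ with $\ell^k$ supported on $A_k$. For signs $\epsilon=(\epsilon_2,\dots,\epsilon_r)$ and a positive integer $t$, put
$$\ell(\epsilon,t)=\sum_{k=2}^r\epsilon_kt^k\ell^k,\qquad \Phi_{\ell,t}=\sum_\epsilon\epsilon_2\cdots\epsilon_r\,V_{\ell(\epsilon,t)} .$$
By (2), for almost every $\ell$ we have $\Lambda(\Phi_{\ell,t})=0$ for all $t$.

Call $(\ell,x)$ *generic* if $\langle\ell^k,x_i-x_j\rangle\ne0$ whenever $i\ne j$ and $k$ is the larger of the levels of $x_i$ and $x_j$. For each $x$ this holds for almost every $\ell$, because the supports are disjoint. So for almost every $\ell$ it holds for $\sum_j|\lambda_j|$-almost every $x$.

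Fix a generic pair and let $t$ be large. The comparison between $x_i$ and $x_j$ under $\ell(\epsilon,t)$ is decided by the sign of $\epsilon_k\langle\ell^k,x_i-x_j\rangle$, with $k$ as above. Thus the winner can depend on $\epsilon_k$ only if some $x_i$ has level $k$. It can depend on $\epsilon_2$ only if at least two of the $x_i$ have level 2.

If the winner does not depend on one of the signs, the alternating sum vanishes. There are only $r$ vectors, so $\Phi_{\ell,t}(x)=0$ unless their levels are $2,2,3,\dots,r$ in some order. That is, it vanishes unless $x$ lies in one of the $r!/2$ disjoint translates of $R$.

Now let $x\in R$. If $\epsilon_k\langle\ell^k,x_k\rangle<0$ for some $k\ge3$, then the largest such $k$ wins, whatever $\epsilon_2$ is. These terms cancel in pairs. In the two remaining terms, $\epsilon_k=\operatorname{sgn}\langle\ell^k,x_k\rangle$ for all $k\ge3$. There the winner is 1 if $\epsilon_2\langle\ell^2,x_2-x_1\rangle>0$, and 2 otherwise. Therefore $\Phi_{\ell,t}(x)=S_\ell(x)(e_1-e_2)$, where
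$$S_\ell(x)=\operatorname{sgn}\langle\ell^2,x_2-x_1\rangle\prod_{k=3}^r\operatorname{sgn}\langle\ell^k,x_k\rangle .$$

Let $t\to\infty$. Dominated convergence and equivariance give $\frac{r!}{2}\int_RS_\ell\,d\nu=0$. Both $S_\ell$ and $\nu$ change sign under $(12)$, so (3) yields
$$\int_QS_\ell\,d\nu=0\quad\text{for almost every }\ell.\tag{4}$$

**Step 4: inversion.** On $Q$ put $z_2=(x_2-x_1)/x_2(a)$ and $z_k=x_k$ for $k\ge3$. The map $z=z_2+\dots+z_r:Q\to\mathbb R^s$ is a homeomorphism onto its image, since $x_2$ and $x_1$ are the normalized positive and negative parts of $z_2$.

Let $\chi^2=e_a$, and let $\chi^k$ be the indicator vector of $A_k$ for $k\ge3$. Then $\langle \chi^k,z_k\rangle=1$ for all $k$. Replace $\ell^k$ by $\ell^k-\theta_k\chi^k$ in (4). For almost every $(\ell,\theta)$ we get
$$\int_Q\prod_{k=2}^r\operatorname{sgn}\big(\langle\ell^k,z_k\rangle-\theta_k\big)\,d\nu=0 .$$

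Apply $\partial_{\theta_2}\cdots\partial_{\theta_r}$ in the sense of distributions. It follows that for almost every $\ell$, the pushforward of $\nu|_Q$ under $x\mapsto(\langle\ell^k,z_k\rangle)_k$ is zero. In particular $\int_Qe^{i\langle\ell,z\rangle}d\nu=0$ for almost every $\ell$, and by continuity for every $\ell$. By uniqueness of the Fourier transform, $z_*(\nu|_Q)=0$. So $\nu|_Q=0$, contradicting $|\nu|(Q)>0$. ∎

*Proof of Proposition 8.* Under $\gamma$, the variables $\langle\ell,x_j\rangle$ are independent, because the supports are disjoint. Each is standard Cauchy, because $\|x_j\|_1=1$. So every $j$ wins with probability exactly $1/r$, at every $x$. In particular $T1=0$.

By Lemma 9, choose a bounded $h$ with $|(Th)_j-F_j|\le\varepsilon/2$ everywhere. After subtracting a constant we may assume $\int h\,d\gamma=0$. For small $\eta>0$, the measure $\mu=(1+\eta h)\gamma$ is a probability measure, and
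$$\mu\{\ell: j\text{ wins }\ell\text{ at }x\}=\tfrac1r+\eta\,(Th)_j(x).$$

Sample $\ell_1,\ell_2,\dots$ independently from $\mu$. Almost surely no $s+1$ of them lie on an affine hyperplane. The winning sets are intersections of $r-1$ half-spaces, so they form a class of finite VC dimension. By the Vapnik–Chervonenkis theorem [VC], their empirical frequencies almost surely converge uniformly to their measures. Any sequence with these two properties works. ∎

## 5. Proofs of Theorems 2 and 3

In this section $r$ is not a prime power, so $r\ge6$.

### Equivariant maps

Let $Y\subset W$ be the set of vectors with at least two positive coordinates.

**Lemma 10.** There are continuous $\mathfrak S_r$-equivariant maps

1. $P_{2r-1}\to W\setminus\{0\}$;
2. $P_{2r-2}\to Y$;
3. $P_s\to(W\oplus W)\setminus\{0\}$ for every $s$;
4. $P_s\to W\setminus\{0\}$ for every $s$, if $r$ is not twice a prime power.

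*Proof.* Statements 3 and 4 hold for every finite free $\mathfrak S_r$-complex in place of $P_s$. They are due to Avvakumov, Karasev and Skopenkov [AKS] and to Avvakumov and Kudrya [AKu, Theorem 1.1], respectively. Statement 1 is Özaydin's theorem [Öz]. His argument also gives statement 2, as follows.

The complement of $Y$ is the union of the $r$ simplicial cones $\{v\in W:v_i\le0\text{ for all }i\ne j\}$. Any two meet only at $0$. So $Y$ is homotopy equivalent to $S^{r-2}$ minus $r$ disjoint spherical simplices, and is $(r-4)$-connected.

Since $\dim P_{2r-2}=r-2$, the only obstruction to an equivariant map is the primary one [tD, II.3],
$$o\in H^{r-2}_{\mathfrak S_r}(P_{2r-2};\pi_{r-3}Y).$$
A Sylow subgroup $H$ of $\mathfrak S_r$ is not transitive on $[r]$, because $r$ is not a prime power. So it preserves a set $A$ with $r/2\le|A|<r$, and fixes the point $\Pi\mathbf 1_A\in Y$. A constant $H$-equivariant map therefore exists, and $o$ restricts to zero over $H$. By transfer, $[\mathfrak S_r:H]\,o=0$. These indices have greatest common divisor 1, so $o=0$. ∎

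### From winning frequencies to support sizes

Let $\ell_1,\dots,\ell_G\in\mathbb R^s$, and let $f_0,\dots,f_G$ be a basis of $\mathbb R^{G+1}$. Let $\mathcal B$ be the list consisting of

* the vectors $b_a=f_0-\sum_{g=1}^G\ell_g(a)f_g$ for $a\in[s]$, and
* $r-1$ copies of each of $f_1,\dots,f_G$.

It has $s+(r-1)G$ members, and it still spans after any two are deleted. A linear functional equal to 1 on $f_1,\dots,f_G$ and large on $f_0$ is positive on all of $\mathcal B$. Let $\mathcal B^*$ be $\mathcal B$ together with $b_*=-(f_1+\dots+f_G)$.

For a coincidence $u$ of $\mathcal B^*$, let $x_j\in\mathbb R^s_{\ge0}$ be the vector of coefficients of the $b_a$ in $u_j$, and let $\tau_j$ be the coefficient of $b_*$. At most one $\tau_j$ is nonzero. The coincidences of $\mathcal B$ are those with $\tau=0$.

**Lemma 11.** Every nonzero coincidence $u$ of $\mathcal B^*$ satisfies one of the following.

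(i) Some $u_j$ uses $b_*$ and a copy of each of $f_1,\dots,f_G$.

(ii) After scaling $u$, we have $x=(x_1,\dots,x_r)\in P_s$.

In case (ii), let $S\subseteq[G]$ be such that no $s+1$ of the $\ell_g$ with $g\in S$ lie on an affine hyperplane. Suppose that some $j$ with $\tau_j=0$ wins at least $(1/r+\kappa)|S|$ of these $\ell_g$ at $x$. Then some $u_i$ uses copies of at least
$$\Big(1-\frac1r+\frac{\kappa}{r-1}\Big)|S|-s\binom r2$$
of the $f_g$ with $g\in S$.

*Proof.* Let $y$ be the common image. Let $t_{j,g}\ge0$ be the total coefficient in $u_j$ of the copies of $f_g$, and put $\psi_{j,g}=\langle\ell_g,x_j\rangle+\tau_j$. Comparing coordinates gives
$$y_0=\|x_j\|_1,\qquad y_g=t_{j,g}-\psi_{j,g}.$$
There are only $r-1$ copies of $f_g$, so $\min_jt_{j,g}=0$. Hence
$$t_{j,g}=\psi_{j,g}-\min_i\psi_{i,g}.\tag{5}$$

If $y_0=0$, then $x=0$ and $t_{j,g}=\tau_j$. Since $u\ne0$, (i) holds. Otherwise scale so that $y_0=1$, which gives (ii).

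In case (ii), an equality $\psi_{i,g}=\psi_{i',g}$ with $i\ne i'$ confines $\ell_g$ to an affine hyperplane independent of $g$. So for all but at most $s\binom r2$ indices $g\in S$, exactly $r-1$ of the numbers $t_{i,g}$ are positive.

If $j$ wins $\ell_g$ and $\tau_j=0$, then $t_{j,g}=0$ by (5). Thus the $r-1$ indices other than $j$ account for at least
$$(r-1)\Big(|S|-s\binom r2\Big)-\Big(1-\frac1r-\kappa\Big)|S|$$
positive numbers $t_{i,g}$ with $g\in S$. Dividing by $r-1$ gives the claim. ∎

### Proof of Theorem 3

Take $s=2r-1$ and $F$ from Lemma 10(1). By compactness there is $\varepsilon>0$ with $\max_jF_j\ge2\varepsilon$ everywhere. Apply Proposition 8, put $\kappa=\eta\varepsilon$, and form $\mathcal B$ with $G=d$.

For large $d$, at every $x$ some index wins at least $(1/r+\kappa)d$ of the $\ell_g$. By Lemma 11, for large $d$ every nonzero coincidence of $\mathcal B$ has a support of size greater than $(1-1/r+\kappa/r)d$.

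Rescale the members of $\mathcal B$ by positive numbers so that they lie in an affine hyperplane missing the origin. This gives $2r-1+(r-1)d=(r-1)(d+2)+1$ points in a $d$-dimensional affine space. A common point of the convex hulls of $r$ disjoint subsets yields a nonzero coincidence. So the required property holds with $\delta=\kappa/r$.

The property asserts that finitely many intersections of convex hulls are empty. It therefore survives a small perturbation making the points distinct. ∎

### Proof of Theorem 2(a)

Take $s=2r-2$ and $F$ from Lemma 10(2). Its second largest coordinate is bounded below by a positive constant. By Proposition 8 there is $\kappa>0$ such that, for all large $G$ and every $x$, at least two indices each win at least $(1/r+\kappa)G$ of $\ell_1,\dots,\ell_G$. In case (ii) of Lemma 11, one of these two indices has $\tau_j=0$.

The list $\mathcal B^*$ has $M=(r-1)(G+2)+1$ members. By Lemma 11, for all large $G$:

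$(*)$ *every nonzero coincidence has a support of size greater than $(M+r)/r$.*

Fix such a $G$, and replace $b_*$ by $b_*-\alpha f_0$ with $\alpha>0$ small. Property $(*)$ persists. Indeed, the nonnegative disjointly supported tuples of total mass 1 with all supports of size at most $(M+r)/r$ form a compact set, and none is a coincidence when $\alpha=0$.

For small $\alpha$, all coefficients of the relation
$$(b_*-\alpha f_0)+\frac\alpha s\sum_ab_a+\sum_{g=1}^G\Big(1+\frac\alpha s\sum_a\ell_g(a)\Big)f_g=0$$
are positive. So we can rescale the vectors by positive numbers to make their sum zero. This preserves $(*)$.

Thus in every dimension $d'=G+1\ge d_0(r)$ we have a *block* of $(r-1)(d'+1)+1$ vectors satisfying $(*)$ and the hypotheses of Lemma 6.

Write $d=d_1+\dots+d_m$ with all $d_k\ge d_0$. Let class $k$ be a block in the $k$-th summand of $\mathbb R^d=\bigoplus_k\mathbb R^{d_k}$, and add $r-2$ zero vectors to class 1. Lemma 6 applies, and the total number of vectors is
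$$n=(r-1)(d+m)+m+r-2=(r-1)(d+m+1)+m-1.$$

A fair coincidence restricts to a coincidence of each block, and by $(*)$ each restriction is zero. So at most $r-2$ of the $u_j$ are nonzero. By Lemma 5, $E_r(n,d,m)$ fails. ∎

### Proof of Theorem 2(b)

Let $m\ge3$ and fix any $s\ge r$. Take $(F^1,F^2)$ from Lemma 10(3). Choose $\varepsilon>0$ with $\max_{k,j}F^k_j\ge2\varepsilon$ everywhere, and apply Proposition 8 to each $F^k$.

Put $G=d-1$ and split $[G]$ into nearly equal sets $S_1,S_2$. Let $(\ell_g)_{g\in S_k}$ be an initial segment of the sequence for $F^k$. There is $\kappa>0$, independent of $d$, with the following property for large $d$. At every $x$, for some $k\in\{1,2\}$, some index wins at least $(1/r+\kappa)|S_k|$ of the $\ell_g$ with $g\in S_k$.

Form $\mathcal B$. Give color $k$ to the copies of $f_g$ with $g\in S_k$, and color 1 to the $b_a$. Add $m-2$ singleton classes whose vectors make the total sum zero. Lemma 6 applies.

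A fair coincidence cannot use the singletons. If it is nonzero, Lemma 11 shows that for large $d$ some $u_i$ uses more than $(1-1/r+\kappa/r)|S_k|$ vectors of some color $k\in\{1,2\}$. But that class has at most $(r-1)|S_k|+s$ elements, which contradicts fairness for large $d$.

Hence $N_r(d,m)>s+(r-1)(d-1)$ for all large $d$. Since $s$ is arbitrary, the claim follows.

If $m=2$ and $r$ is not twice a prime power, argue in the same way with the single map of Lemma 10(4). Give all of $\mathcal B$ color 1 and add one singleton class. ∎

## 6. Proof of Theorem 4

The value vectors on $X$ of complex affine functions form a complex subspace $U\subset\mathbb C^n$ of codimension $d$. Put $n_k=|X_k|$ and $c_k=\lfloor n_k/r\rfloor$.

Let $K$ be the space of tuples $(u_j)_{j\in\mathbb Z/r}$ of disjointly supported vectors in $\mathbb R^n_{\ge0}$, of total mass 1, with $|\operatorname{supp}u_j\cap X_k|\le c_k$ for all $j,k$. It is the join, over the classes with $n_k\ge r$, of multiple chessboard complexes $K_k$. Here $K_k$ consists of the rook placements on a board with $r$ rows and $n_k$ columns that have at most one rook per column and at most $c_k$ per row.

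By a theorem of Jojić, Vrećica and Živaljević [JVŽ, Theorem 3.2], $K_k$ is $(\mu_k-2)$-connected, where
$$\mu_k=\min\{n_k-r+1,\,rc_k\}=n_k-r+1.$$
The omitted classes have $n_k-r+1\le0$. So the connectivity of $K$ is at least $n-(r-1)m-2\ge2d-1$.

The map
$$K\to\mathbb C^n/U\cong\mathbb C^d,\qquad u\mapsto\sum_j\omega^ju_j,$$
is $\mathbb Z/r$-equivariant. For every $r$, this group acts freely on $K$ and on $S^{2d-1}\subset\mathbb C^d$. Dold's theorem [Do] says that, for a nontrivial finite group, there is no equivariant map from a $k$-connected complex to a free complex of dimension at most $k$. So our map has a zero $u$.

Then $\sum_j\omega^ju_j$ is the value vector of a nonzero affine function $\pi$. This function is not constant, since otherwise one $u_j$ would use all $n$ indices. Its fan equidistributes the coloring.

For sharpness, let $r\mid2d$ and $n=2d+(r-1)m$. Take points with algebraically independent real coordinates, and classes of sizes $2d+r-1,r-1,\dots,r-1$. Suppose that a fan contains all the points, with $z$ of them in its center. Counting parameters as in Section 3 gives $n+z\le2(n-d)-1$. So at least $2d+1$ points lie off the center. Equidistribution allows only $r\sum_kc_k=2d$. ∎

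## 7. Remarks

**Other orientations.** One could allow the hyperplanes in the definition of [HMRS] to be oriented arbitrarily. This replaces $w_j$ by $\epsilon_jw_j$ for arbitrary signs $\epsilon_j$. The upper bounds are unaffected.

An equidistributing fan of this kind gives a fair tuple with $\epsilon_1Bu_1=\dots=\epsilon_rBu_r$ and at least $r-1$ nonzero entries. Suppose that some linear functional is positive on all nonzero vectors in the classes of size at least $r$. Then either the signs agree or all $Bu_j$ vanish, so the tuple is a coincidence. Hence Theorem 2(b) also holds for these fans.

So does the value $N_r(d,m)=(r-1)(d+m+1)$ for prime powers $r$, when $m\ge2$ and $d\ge2r-2$. To see this, take a basis $f_1,\dots,f_d$ and put $f=\sum_g f_g$. Let class 1 consist of $r-1$ copies of each of $f,f_1,\dots,f_d$, and $r-2$ zero vectors. Add $m-1$ classes of size $r-1$ that make the total sum zero. There are $(r-1)(d+m+1)-1$ vectors in all.

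In a fair coincidence each $u_j$ uses fewer than $d$ vectors. Some $u_j$ avoids $f$, so the common image has a zero coordinate, and then every $u_j$ avoids $f$. Each $f_g$ is also avoided by some $u_j$, so the common image is $0$. Thus only the $r-2$ zero vectors are used, and no fan exists.

**Topological Tverberg counterexamples.** Take the affine map $\Delta_{(r-1)(d+2)}\to\mathbb R^d$ given by Theorem 3. Following the constraint method [BFZ2], append the distance to the $\lceil(1-1/r)d\rceil$-skeleton as a last coordinate. Among any $r$ disjoint faces, one lies in that skeleton. So for large $d$ the resulting map to $\mathbb R^{d+1}$ is a counterexample to the topological Tverberg conjecture. This derivation does not use the $r$-fold Whitney trick of [MW].

**What remains open.** The last argument in Section 3 applies whenever the Bárány–Larman conjecture is known, so also when $d\le2$ [BL] or $r+1$ is prime [BMZ]. For prime powers, $N_r(d,m)$ is therefore left undetermined here only when $3\le d\le r-3$ and neither $r$ nor $r+1$ is prime.

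For $r$ not a prime power, Lemma 9 gives no explicit value of $d_0(r)$, and I do not know whether the excess in Theorem 2(b) is $o(d)$. For $m=1$, Theorem 2(a) rules out the sharp prime power bound, but not the bound of [HMRS], which is larger by one.
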